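# Plane bichromatic spanning trees: bottleneck ratio 4 and a constant ratio for total length

Claude

*Autonomous unpublished manuscript*

**Abstract.** If a set of red and blue points in general position has a bichromatic spanning tree with longest edge λ, then it has a crossing-free one with longest edge at most 4λ. Such a tree can be found in O(n log n) time. The best previous factor was 8√2 ≈ 11.31. The same method bounds all edge lengths simultaneously. It also gives an 8.66-approximation for the minimum-length plane bichromatic spanning tree, for which the best previous factor was O(log n).

## 1. Introduction

Let P be a set of n coloured points in the plane, not all of one colour, with no three collinear. Some such assumption is necessary: four collinear points coloured red, red, blue, blue in this order have no crossing-free bichromatic spanning tree.

A pair of points is *bichromatic* if their colours differ. A straight-line tree is *bichromatic* if all its edges are, and *plane* if its edges meet only at common endpoints. Its *bottleneck* is the length of its longest edge. We use the following notation.

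- λ is the minimum bottleneck of a bichromatic spanning tree, with crossings allowed.
- W is the minimum total length of a bichromatic spanning tree, with crossings allowed.
- μ is the bottleneck of a Euclidean minimum spanning tree of P, ignoring colours.
- ν(p) is the distance from p to a nearest point of another colour. We fix one such point and call it the *mate* of p.

Clearly μ ≤ λ, and ν(p) ≤ λ for every p. The quantities λ and W are lower bounds for the corresponding optima over plane trees.

### Previous results

*Bottleneck.* For two colours, Abu-Affash, Bhore, Carmi and Mitchell [1] construct in polynomial time a plane bichromatic spanning tree of bottleneck at most 8√2·λ. They also show that approximating the plane optimum within a factor below √2 is NP-hard. To my knowledge, 8√2 has not been improved.

*Total length.* Borgelt et al. [3] proved that finding a shortest plane bichromatic spanning tree is NP-hard, and gave an O(√n)-approximation. The best bound I know of is due to Akitaya, Biniaz, Demaine, Kleist, Stock and Tóth [2], who construct a plane tree of length O(log n)·W. The worst-case ratio ρₙ between the plane optimum and W was therefore known to lie between 3/2 (Grantson et al.; see [2]) and O(log n).

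### New results

**Theorem 1.** For any number of colours, P has a plane bichromatic spanning tree in which every edge pq satisfies

$$|pq|\le 2\mu+\nu(p)+\nu(q)\le 4\lambda .$$

It can be found in O(n²) time. For two colours, a plane bichromatic spanning tree of bottleneck at most 4λ can be found in O(n log n) time.

For the next theorem, let M be a minimum-length bichromatic spanning tree, with crossings allowed. Let $m_1\le\dots\le m_{n-1}$ be its edge lengths. By the greedy property of minimum spanning trees, the k-th shortest edge of every bichromatic spanning tree has length at least $m_k$. In particular, $m_{n-1}=\lambda$.

**Theorem 2.** Let P have two colours, let β > 1, and put c = 4 + 2/(β−1). In O(n³) time one can find a plane bichromatic spanning tree T such that:

- (a) T has bottleneck at most cλ;
- (b) for every k, the k-th shortest edge of T has length at most $c\beta\, m_k$;
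- (c) for every bichromatic pair rb, each edge on the path from r to b in T has length at most cβ|rb|.

With β = 2, a single tree has bottleneck at most 6λ and is a 12-approximation for every monotone symmetric norm of the edge lengths. With β = 1 + 2/ε and 0 < ε ≤ 1, it has bottleneck at most (4+ε)λ and total length O(W/ε).

**Theorem 3.** For two colours, a plane bichromatic spanning tree of total length at most (6/ln 2)·W < 8.66·W can be found deterministically in O(n³) time. Hence ρₙ = Θ(1).

Running times refer to the real RAM with square roots. Section 7 treats bit complexity.

### Method and credit

The constructions in [1, 2, 3] subdivide the plane and join trees built in the cells. We instead maintain a feasible dual solution of the Euclidean transportation problem and use only its tight edges. These edges do not cross, by the classical exchange inequality going back to Monge. In related work, Caracciolo, Sicuro and Sportiello [4] obtain non-crossing spanning trees from the Euclidean assignment problem.

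The new step is to make the tight edges connected while keeping all dual variables small. It is inspired by the observation of Hopcroft, Joseph and Whitesides [7] that a ruler with links of length at most ℓ folds into an interval of length 2ℓ.

## 2. Tight edges do not cross

In Sections 2 and 3 the number of colours is arbitrary.

A *potential* on S ⊆ P is a function u : S → ℝ such that

$$u(p)+u(q)\le |pq|\qquad\text{for every bichromatic pair }p,q\in S.$$

Negative values are allowed. The *slack* of a bichromatic pair pq is |pq| − u(p) − u(q). The pair is *tight* if its slack is zero.

**Lemma 4.** If pq and vw are bichromatic pairs on four distinct points, then at least one of {pv, qw} and {pw, qv} consists of two bichromatic pairs.

*Proof.* Otherwise, choose a monochromatic pair from each set. The two chosen pairs share a point, so their other endpoints have the same colour. These endpoints are either p, q or v, w, a contradiction. ∎

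**Lemma 5.** The tight pairs of a potential form a plane graph.

*Proof.* By general position, we need only exclude tight pairs pq and vw on four distinct points that cross at an interior point x. By Lemma 4, we may assume that pv and qw are bichromatic. The triangles pxv and qxw are nondegenerate, so

$$|pv|+|qw|<|px|+|xv|+|qx|+|xw|=|pq|+|vw|. \tag{1}$$

The right side equals u(p) + u(q) + u(v) + u(w) by tightness. The left side is at least this sum because u is a potential. This is a contradiction. ∎

## 3. Bottleneck 4

Fix a number d ≥ μ. We grow a set S ⊆ P with |S| ≥ 2, a potential u on S, and a spanning tree T of S consisting of tight pairs. We maintain the invariant

$$u(p)\le \nu(p)+d\qquad\text{for all }p\in S. \tag{2}$$

Start with any point p and its mate q. Set u(p) = ν(p) and u(q) = 0, and let T be the edge pq.

The invariant also gives a lower bound. Every p ∈ S has a neighbour q in T, and |pq| ≥ ν(q). Therefore

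$$u(p)=|pq|-u(q)\ge -d. \tag{3}$$

For v ∉ S, define its *key* by

$$\kappa(v)=\min\{\,|vp|-u(p): p\in S,\ vp\text{ bichromatic}\,\}.$$

The minimum exists because S contains at least two colours. Call v *ready* if κ(v) ≤ ν(v) + d.

To *insert* a ready point v, add it to S, set u(v) = κ(v), and join it to a point attaining the minimum. Then u remains a potential, the new edge is tight, and (2) still holds. Assigned values of u never change, so keys can only decrease. A ready point thus stays ready until it is inserted.

**Lemma 6.** Let v ∉ S, and let w be its mate.

- (a) If w ∈ S, then v is ready.
- (b) If w ∉ S and v is within distance d of a point of S, then v or w is ready.

*Proof.* (a) By (3), κ(v) ≤ |vw| − u(w) ≤ ν(v) + d.

(b) Choose p ∈ S with |vp| ≤ d, and let q be a neighbour of p in T. By Lemma 4, we can write {v, w} = {x, y} so that xp and yq are bichromatic. Since pq is tight,

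$$
\begin{aligned}
\kappa(v)+\kappa(w)&\le |xp|-u(p)+|yq|-u(q)\\
&=|xp|+|yq|-|pq|\\
&\le |xp|+|yp|\\
&=|vp|+|wp|\\
&\le 2d+\nu(v).
\end{aligned}
$$

If neither point were ready, the left side would exceed 2d + ν(v) + ν(w). ∎

**Proof of the first part of Theorem 1.** Take d = μ. While S ≠ P, some edge of the Euclidean minimum spanning tree leaves S. Hence some v ∉ S is within distance d of S, and Lemma 6 provides a ready point. We can therefore continue inserting ready points until S = P.

The final tree is plane by Lemma 5. By (2), each of its edges satisfies

$$|pq|=u(p)+u(q)\le 2\mu+\nu(p)+\nu(q).$$

Computing μ and the mates takes O(n²) time. After each insertion, updating the keys and finding a ready point takes O(n) time. ∎

## 4. An O(n log n) implementation

From now on there are two colours, red and blue.

We use a standard data structure. Given s sites p with real weights u(p), one can preprocess them in O(s log s) time so that a site minimizing |vp| − u(p) can be found for any query point v in O(log s) time. This is point location [5] in the additively weighted Voronoi diagram [6].

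Compute μ and all mates in O(n log n) time using ordinary Voronoi diagrams. Run the procedure of Section 3 with

$$d=\max\{\mu,\ \max_p\nu(p)\}\le\lambda .$$

By (2), u ≤ 2d throughout, so all tree edges have length at most 4d ≤ 4λ. It remains to schedule the insertions.

Lay down a square grid of side d/2. The diameter of P is at most nd, so binary search and sorting assign the points to their cells in O(n log n) time. We store only nonempty cells. For a cell C, let $N_j(C)$ be the set of points of P within distance jd of C.

A *round at C* consists of two batches. First insert all ready red points of $N_2(C)$. Then insert all ready blue points of $N_2(C)$.

*Cost of a round.* Inserting a point does not change the keys of points of its own colour. Thus all keys for a batch can be computed at the start of that batch.

If $v\in N_2(C)$ is ready and p attains its key, then |vp| = κ(v) + u(p) ≤ 4d, so $p\in N_6(C)$. Restricting the minimum to $S\cap N_6(C)$ therefore gives the correct key for every ready point of $N_2(C)$. For other points it can only overestimate the key, so readiness is decided correctly. Using one weighted Voronoi diagram per batch, a round takes $O(|N_6(C)|\log n)$ time.

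*Effect of four rounds.* Every point of $N_2(C)$ that is ready at the start of a round belongs to S at its end.

Suppose that $v\in N_1(C)$ is within distance d of S. Its mate lies in $N_2(C)$. By Lemma 6, after one round v or its mate belongs to S. By Lemma 6(a), after two rounds v belongs to S.

Now suppose that C contains a point of S. Since C has diameter less than d, two rounds put all of P ∩ C into S. Two more rounds put into S every point within distance d of P ∩ C.

*The schedule.* Keep a queue of the unprocessed cells that contain a point of S. Process each such cell once, by running four rounds at it. When the queue is empty, every point within distance d of S belongs to S. Since d ≥ μ, this means that S = P.

Each point lies in $N_6(C)$ for O(1) cells C, so the total time is O(n log n). This completes the proof of Theorem 1. ∎

## 5. Connecting one scale while keeping earlier edges

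A *tight forest* is a pair (u, F), where u is a potential on all of P and F is a forest on P whose edges are tight. Isolated vertices are allowed.

**Lemma 7.** Let a ≥ 0 and ℓ > 0, and let (u, F) be a tight forest with −a ≤ u ≤ a + ℓ. In O(n²) time one can find a tight forest (u′, F′) such that:

1. F ⊆ F′;
2. −a − ℓ ≤ u′ ≤ a + 2ℓ;
3. the endpoints of every bichromatic pair of length at most ℓ are connected in F′.

In particular, all edges of F′ have length at most 2a + 4ℓ.

*Proof.* **Step 1: attach isolated points.** While there is an isolated vertex v with ν(v) ≤ ℓ, replace u(v) by

$$\min\{\,|vw|-u(w): w\in P,\ vw\text{ bichromatic}\,\},$$

and join v to a minimizer. The new value is at least the old one, because u was a potential. It is at most ℓ + a, as we see by taking w to be the mate of v.

Since v was isolated, we still have a tight forest, and −a ≤ u ≤ a + ℓ still holds. This step takes O(n²) time. Call the components of the resulting forest *blocks*.

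**Step 2: shift the blocks.** To *shift* a block by t is to add t to u at its red points and subtract t at its blue points. Shifts are measured from the values at the end of Step 1.

If the block of a red point r has shift t and the block of a blue point b has shift t′, the slack of rb changes by t′ − t. In particular, pairs inside one block keep their slack.

Each block is either *mobile* or *frozen*. All mobile blocks have a common shift t ∈ [−ℓ, ℓ]. A frozen block keeps the shift it had when it was frozen. Initially all blocks are mobile and t = 0. While mobile blocks remain, run the following *phase*.

> Freeze an arbitrary mobile block. Then move t continuously back and forth between the two ends of [−ℓ, ℓ].
>
> Whenever a pair with one frozen and one mobile endpoint is tight, pause, add that pair to the forest, and freeze the block of its mobile endpoint. Resume when no such pair remains.
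>
> End the phase when no mobile block remains, or when t has traversed the entire closed interval without any such pair being tight.

Let (u′, F′) be the result.

*The result is a tight forest.* Moving t changes only the slacks of pairs with one frozen and one mobile endpoint. As soon as such a slack is zero, the mobile endpoint is frozen. So no slack becomes negative.

Each added edge attaches a block that has no previously added edge, so it creates no cycle. Both its endpoints are then frozen, so it stays tight. Properties 1 and 2 follow because no edge is removed and all shifts lie in [−ℓ, ℓ].

*Property 3.* At the end of each phase, the stopping rule gives:

> (∗) Every bichromatic pair with one frozen and one mobile endpoint has positive slack for every t ∈ [−ℓ, ℓ].

Consequently, no block is ever attached to a block frozen in an earlier phase. All blocks frozen in one phase are therefore connected in F′ to the first block of that phase.

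Let r be red and b blue, with |rb| ≤ ℓ. It suffices to show that they are frozen in the same phase. Suppose instead that exactly one of them is frozen at the end of some phase.

By Step 1, r has a blue neighbour b′ in its block, and b has a red neighbour r′ in its block. The edges rb′ and r′b are tight for every t. Hence the slacks of rb and r′b′ always sum to

$$|rb|+|r'b'|-|rb'|-|r'b|\le 2|rb|\le2\ell, \tag{4}$$

where we used |r′b′| ≤ |r′b| + |br| + |rb′|.

Both rb and r′b′ have one frozen and one mobile endpoint. The mobile endpoint is red in one pair and blue in the other. As functions of t, their slacks thus have slopes −1 and +1. By (∗), both are positive on [−ℓ, ℓ], so both exceed ℓ at t = 0. This contradicts (4).

*Running time.* For each mobile block, store the interval of values of t for which all its bichromatic pairs with frozen points have nonnegative slack. When a block K is frozen, these intervals and the pairs defining their endpoints can be updated in O(n|K|) time. The next freezing or reversal of direction is then found in O(n) time.

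There are at most n phases. Every complete traversal of the interval either freezes a block or ends a phase. Hence there are O(n) events, and the total time is O(n²). ∎

## 6. Proofs of Theorems 2 and 3

Compute M in O(n²) time. Given indices $0=k_0<k_1<\dots<k_h=n-1$, put

$$\ell_i=m_{k_i},\qquad a_i=\ell_1+\dots+\ell_{i-1},\qquad L_i=2a_i+4\ell_i .$$

Start with u = 0 and the forest with no edges. For i = 1, …, h, apply Lemma 7 with $a=a_i$ and $\ell=\ell_i$. For i < h, the output of stage i satisfies

$$-a_{i+1}\le u\le a_{i+1}+\ell_i\le a_{i+1}+\ell_{i+1},$$

so it is a valid input for stage i+1.

In O(n³) time we obtain forests $F_1\subseteq\dots\subseteq F_h$. The forest $F_i$ has edges of length at most $L_i$, and it connects the endpoints of every edge of M of length at most $\ell_i$. In particular, $T=F_h$ is a spanning tree. Its edges are tight for the final potential, so it is bichromatic, and it is plane by Lemma 5.

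The $k_i$ shortest edges of M form a forest with $n-k_i$ components. Each of these lies within a component of $F_i$, so $F_i$ has at least $k_i$ edges. Writing $e_1\le\dots\le e_{n-1}$ for the edge lengths of T, we get

$$e_k\le L_i\qquad\text{whenever }k\le k_i. \tag{5}$$

The two theorems follow from different choices of indices.

**Proof of Theorem 2.** Choose the indices from the top down, starting with n−1. Given $k_i$, let $k_{i-1}$ be the largest k with $m_k\le\ell_i/\beta$. If there is none, take 0 and stop.

Consecutive scales differ by a factor of at least β. Thus $a_i\le\ell_i/(\beta-1)$, and so $L_i\le c\ell_i$. Since $\ell_h=\lambda$, this proves (a).

If $k_{i-1}<k\le k_i$, then $\ell_i<\beta m_k$. Together with (5), this proves (b).

For (c), minimality of M implies that every edge on its path from r to b has length at most |rb|. Let the longest have length $m_k$, with $k_{i-1}<k\le k_i$. Then r and b are connected in $F_i\subseteq T$. All edges of $F_i$ have length at most $c\ell_i<c\beta m_k\le c\beta|rb|$. ∎

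**Proof of Theorem 3.** By (5), the total length of T is at most

$$\Phi=\sum_{i=1}^h(k_i-k_{i-1})L_i=\sum_{i=1}^h m_{k_i}\Bigl(4(k_i-k_{i-1})+2(n-1-k_i)\Bigr).$$

Choose the indices to minimize Φ. This is a shortest-path problem from 0 to n−1 in the acyclic graph whose arc (j, k), for j < k, costs $m_k\bigl(4(k-j)+2(n-1-k)\bigr)$. It can be solved in O(n²) time.

To bound the minimum, we use standard geometric rounding with a random offset. Take θ uniformly from [0, 1). Round each $m_k$ up to the nearest number $\hat m_k$ of the form $2^{j+\theta}$ with j ∈ ℤ. Group the indices with equal $\hat m_k$, and let $k_i$ be the last index of the i-th group.

For k in group i, we have

$$\ell_i\le \hat m_k,\qquad a_i\le \hat m_k\left(\tfrac12+\tfrac14+\cdots\right)=\hat m_k.$$

Thus $L_i\le6\hat m_k$, and $\Phi\le6\sum_k\hat m_k$.

Since $\log_2(\hat m_k/m_k)$ is uniform on [0, 1),

$$\mathbb E[\hat m_k]=m_k\int_0^1 2^x\,dx=\frac{m_k}{\ln2}.$$

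Some choice of indices therefore has Φ ≤ (6/ln 2)·W, and so does the minimizing choice. ∎

## 7. Bit complexity

The potentials involve long sums of square roots, but these need not be compared exactly. Except in Section 4, the proofs use only that distances form a metric and satisfy the strict inequality (1) for crossing segments. We show that suitably rounded distances keep both properties.

Scale rational input to integer coordinates, and let D be an integer upper bound on the diameter. Choose a positive rational η ≤ 10⁻⁴D⁻⁷. Round every distance up to a multiple of η. Rounding up preserves the triangle inequality.

Suppose that pq and vw cross at x = p + α(q−p). By Cramer's rule, α is a positive rational with denominator at most D². The lattice triangle pqv has area at least 1/2, so pxv has area A ≥ 1/(2D²). Heron's formula gives

$$16A^2\le 3D\cdot2D\cdot2D\cdot\bigl(|px|+|xv|-|pv|\bigr).$$

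Hence |px| + |xv| − |pv| ≥ 1/(3D⁷) > 2η. Rounding increases |pv| + |qw| by less than 2η and does not decrease |pq| + |vw|. So the strict inequality (1) survives.

The algorithms of Sections 3, 5 and 6 can thus run on the rounded distances in polynomial bit complexity, and they still return plane trees. All nonzero distances are at least 1, so the guarantees worsen by a factor of at most 1 + η. The factor in Theorem 3 stays below 8.66.

The bound 4λ suffers no loss. Each output edge e has |e| ≤ 4(λ+η), which gives |e|² < 16λ² + 1. Both |e|² and λ² are integers, so |e| ≤ 4λ.

## 8. The remaining gap

I do not claim that 4 is optimal. A simple example shows that no bound relative to λ can be below 2. For small ε > 0, take

$$r_1=(-1,\varepsilon),\quad r_2=(-\varepsilon,0),\quad b_1=(\varepsilon,0),\quad b_2=(1,\varepsilon),$$

with r₁, r₂ red and b₁, b₂ blue. The only bichromatic spanning tree that avoids the edge r₁b₂, of length 2, is the path r₁b₁r₂b₂. Its bottleneck tends to 1 as ε → 0, but its first and last edges cross.

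The worst-case ratio between the plane and unrestricted bottlenecks therefore lies in [2, 4]. The corresponding ratio for total length lies in [3/2, 6/ln 2].
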